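# Interlaced arithmetic structures and the linear complexities of binary de Bruijn sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear complexity of a binary de Bruijn sequence of span $n\geq3$ lies between $2^{n-1}+n$ and $2^n-1$ and differs from $2^{n-1}+n+1$. These restrictions date from 1982 and 1983, and it is conjectured that there are no others. In this paper, we prove this conjecture for every $n\geq43$. In a way that resembles the method by which J. Chappelon obtained balanced Steinhaus figures, we build sequences whose windows split into interlaced arithmetic structures with prescribed common differences. The construction also gives binary universal partial cycles with arbitrarily many wildcards in each window.

## 1. Introduction

Let $\mathbb F_2$ be the field with two elements and let $x=(x_i)_{i\in\mathbb Z}$ be a sequence in $\mathbb F_2$. Polynomials in the *shift* $E$, where $(Ex)_i=x_{i+1}$, act on such sequences. With $\partial=1+E$, the sequences $x,\partial x,\partial^2x,\ldots$ are the rows of the *orbit* of $x$. Since $\partial^{2^t}=1+E^{2^t}$, this orbit has finitely many nonzero rows when the period of $x$ is a power of $2$. Their number $c(x)$ is the *linear complexity* of $x$, the least order of a linear recurrence satisfied by $x$.

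The *window* of length $n$ at position $i$ is the word $x[i]_n=(x_i,\ldots,x_{i+n-1})$. A sequence of period $2^n$ is a *de Bruijn sequence of span $n$* if its windows of length $n$ are balanced, that is, if each word of $\mathbb F_2^n$ occurs once per period. For example, $00010111$ is the period of a de Bruijn sequence of span $3$. Its complexity is $7$, since the nonzero rows of its orbit have periods
$$00010111,\ 00111001,\ 01001011,\ 11011101,\ 01100110,\ 10101010,\ 11111111.$$

In 1982, A.H. Chan, R.A. Games and E.L. Key [3] proved the two bounds below. The excluded value was established by Games [10] in 1983.

**Theorem 1.1** ([3, 10]). *If $x$ is a de Bruijn sequence of span $n\geq3$, then $2^{n-1}+n\leq c(x)\leq2^n-1$ and $c(x)\neq2^{n-1}+n+1$.*

Both bounds are sharp. This was shown in [3] for the upper bound and by T. Etzion and A. Lempel [8] for the lower bound. Further results are collected in [6]. For $n\leq6$, the enumeration in [3] shows that every value allowed by Theorem 1.1 occurs. The general statement appears as Conjecture 1 in [7].

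**Conjecture 1.2.** *Let $n\geq3$. Every integer $c$ such that $2^{n-1}+n\leq c\leq2^n-1$ and $c\neq2^{n-1}+n+1$ is the linear complexity of a de Bruijn sequence of span $n$.*

We know of no earlier proof for infinitely many spans. Our main result settles all but finitely many of them.

**Theorem 1.3.** *For every $n\geq43$, the set of linear complexities of the binary de Bruijn sequences of span $n$ is*
$$\{2^{n-1}+n\}\cup\{2^{n-1}+n+2,\ 2^{n-1}+n+3,\ \ldots,\ 2^n-1\}.$$

The spans $7\leq n\leq42$ are not settled here.

Our construction has some resemblance to Chappelon's work on the Molluzzo problem [4]. He uses *interlaced arithmetic progressions*, given by $x_{i+tk}=a_i+td_i$, on whose common differences $\partial$ acts as a circulant matrix. He chooses these differences so as to control the whole orbit. He then proves balance one residue class at a time, each class being an arithmetic structure with invertible common differences.

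A de Bruijn sequence is such a progression with $k=2^{n-1}$. Its complexity is $k$ plus the number of derivations needed to annihilate $(d_i)$. We also choose the common differences first. We then make the windows in each residue class of positions fill a multiple arithmetic progression in $\mathbb F_2^n$, with linear independence in place of invertibility. The additional difficulty is that these progressions must partition $\mathbb F_2^n$.

We borrow several ideas from the literature. Lifting through a polynomial in $E$ goes back to Lempel's homomorphism [12], and interleaving was used to build de Bruijn sequences in [13]. Pairs of cycles with a constant sum are the basis of [8]. Filling the wildcards of a universal partial cycle with a perfect necklace, which is the case $Q=1$, $K=1$ of the construction in Theorem 2.3, is due to D. Fillmore, B. Goeckner, R. Kirsch, K. Martin and D. McGinnis [9].

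Here is the plan. Section 2 introduces frames, which encode the partitions just described, and a substitution whose effect on complexity is known exactly. In Section 3, we iterate it to obtain perfect necklaces of prescribed complexity. In Section 4, we build frames that turn these necklaces into de Bruijn sequences. Section 5 treats complexities very close to $2^n$, and Theorem 1.3 is proved in Section 6. Section 7 gives a further consequence and some open problems.

## 2. Frames: a source of balanced windows

Throughout, $K\geq1$ and $L\geq2$ are powers of $2$, intervals consist of integers, and $\mathbf 1$ is the all-ones sequence. We write $v(Q)$ for the multiplicity of $\partial$ in a nonzero polynomial $Q\in\mathbb F_2[E]$. For a sequence $z$, we let $z^{\uparrow L}$ be the sequence with $z_i$ at position $Li$ and zeros elsewhere. Every polynomial $R$ satisfies $R^L=R(E^L)$ and $R^Lz^{\uparrow L}=(Rz)^{\uparrow L}$.

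If $g(0)=1$, then an equation $gx=y$ has exactly one solution $x$ with $\deg g$ prescribed consecutive terms. A polynomial $g$ of degree less than $n$ also acts on words, by $g(x[i]_n)=(gx)[i]_{n-\deg g}$.

**Proposition 2.1.** *Let $x,y,z$ be sequences whose periods are powers of $2$.*

1. *We have $c(x)\leq K$ if and only if $x$ is $K$-periodic. Otherwise, $c(x)=K+c(x+E^Kx)$.*
2. *If $c(y)<c(x)$, then $c(x+y)=c(x)$.*
3. *If $z\neq0$ and $v(Q)<L$, then $c(Qz^{\uparrow L})=Lc(z)-v(Q)$.*

*Proof.* The first assertion follows from $\partial^K=1+E^K$, and the second from the definition. For the third, write $Q=\partial^vh$ with $h(1)=1$. We have $\partial^{c(z)-1}z=\mathbf 1$ and $\partial^{L-1}=1+E+\cdots+E^{L-1}$. Hence
$$\partial^{Lc(z)-v-1}Qz^{\uparrow L}=h\,\partial^{L-1}\mathbf 1^{\uparrow L}=h\mathbf 1=\mathbf 1.\qquad\square$$

A $K2^n$-periodic sequence $x$ is *$(n,K)$-perfect* if the pairs $(i\bmod K,\ x[i]_n)$, for $0\leq i<K2^n$, are distinct. These are the *perfect necklaces* of [1], and $K=1$ gives the de Bruijn sequences. We define the *excess* and the *defect* of such a sequence by
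$$\ell(x)=c(x)-K2^{n-1},\qquad j(x)=K2^n-c(x).$$
Since $x$ is not $K2^{n-1}$-periodic, we have $\ell(x)\geq1$. Let $S(n,K)$ be the set of excesses of the $(n,K)$-perfect sequences.

We now choose the common differences. Let $Q=\prod q^{a_q}$ be a product of powers of distinct irreducible polynomials, with $Q(0)=1$ and $1\leq a_q<L$. We allow $Q=1$. Set
$$Q^*=\prod q^{L-a_q},$$
so that $QQ^*$ is an $L$th power. We call such a polynomial $Q$ *$(n,L)$-admissible* if $\deg Q^*\leq n$ and the number
$$m=\frac{n+\deg Q}{L}$$
is an integer. In this case $\deg Q^*\equiv n\pmod L$.

The window $(Qz^{\uparrow L})[i]_n$ involves only the terms of $z^{\uparrow L}$ with indices in $[i,i+Lm-1]$. Therefore
$$(Qz^{\uparrow L})[i]_n=\lambda_i\big(z[\lceil i/L\rceil]_m\big),$$
where $\lambda_i:\mathbb F_2^m\to\mathbb F_2^n$ is a linear map depending only on $i\bmod L$. Let $W_i$ be its image. A coset of $W_i$ is a multiple arithmetic progression whose $m$ common differences are the columns of $\lambda_i$. We first check that these are independent.

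**Proposition 2.2.** *If $Q$ is $(n,L)$-admissible, then every $\lambda_i$ is injective.*

*Proof.* The polynomial $g=Q^*\partial^{\,n-\deg Q^*}$ has degree $n$, and $gQ=R^L$ with $\deg R=m$. Moreover, $g(0)=R(0)=1$.

Let $\zeta\in\ker\lambda_i$, and let $z$ be the solution of $Rz=0$ with $z[\lceil i/L\rceil]_m=\zeta$. The sequence $y=Qz^{\uparrow L}$ satisfies $gy=0$ and $y[i]_n=0$, so $y=0$.

Write $Q=\sum_{b=0}^{L-1}E^bQ_b^L$. Then $y=\sum_bE^b(Q_bz)^{\uparrow L}$, and the summands have disjoint supports. Thus $Q_bz=0$ for all $b$. The $Q_b$ have no common irreducible factor, since its $L$th power would divide $Q$. By Bézout's identity, $z=0$, and so $\zeta=0$. $\square$

Let $Q$ be $(n,L)$-admissible and set $M=K2^{n-m}$. When $L$ divides $M$, a *frame of type $(Q,L,n,K)$* is an $M$-periodic sequence $U$ such that the sets
$$\{i\bmod K\}\times\big(U[i]_n+W_i\big),\qquad0\leq i<M,$$
are pairwise disjoint. By Proposition 2.2, they then partition $\mathbb Z/K\mathbb Z\times\mathbb F_2^n$.

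**Theorem 2.3.** *Let $U$ be a frame of type $(Q,L,n,K)$ and let $z$ be $(m,M/L)$-perfect. Then $x=U+Qz^{\uparrow L}$ is $(n,K)$-perfect, and*
$$\ell(x)=L\,\ell(z)-v(Q),\qquad j(x)=L\,j(z)+v(Q).$$

*Proof.* The sequence $x$ is periodic with period $M2^m=K2^n$. Suppose that $i\bmod K$ and $x[i]_n$ are given. Since $x[i]_n\in U[i]_n+W_i$, they determine $i\bmod M$. Hence they determine $U[i]_n$, the map $\lambda_i$, and $\lceil i/L\rceil\bmod M/L$. Proposition 2.2 then gives $z[\lceil i/L\rceil]_m$. As $z$ is perfect, we obtain $\lceil i/L\rceil$ modulo $2^mM/L$, and thus $i$ modulo $2^mM$. So $x$ is $(n,K)$-perfect.

By Proposition 2.1,
$$c(Qz^{\uparrow L})=Lc(z)-v(Q)=M2^{m-1}+L\ell(z)-v(Q)>M\geq c(U).$$
Therefore $c(x)=Lc(z)-v(Q)$, which gives both formulas. $\square$

Frames will come from Eulerian circuits. For $w\in\mathbb F_2^n$, let $w^-$ and $w^+$ be its prefix and its suffix of length $n-1$. To a map $\varphi:\mathbb Z/K\mathbb Z\times\mathbb F_2^n\to\mathbb Z/L\mathbb Z$, we associate the directed graph $\Gamma_\varphi$ with one arc
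$$(k,\ \varphi(k,w),\ w^-)\longrightarrow(k+1,\ \varphi(k,w)+1,\ w^+)$$
for each pair $(k,w)$. Its vertices are the ends of these arcs. A directed graph is *Eulerian* if it is connected and each vertex has equal in-degree and out-degree.

**Proposition 2.4.** *Let $Q$ be $(n,L)$-admissible. Suppose that*

- (a) *$\varphi(k,w+w')=\varphi(k,w)$ whenever $w'\in W_{\varphi(k,w)}$,*
- (b) *$\Gamma_\varphi$ is Eulerian,*
- (c) *$\varphi(0,w)=0$ for some $w$.*

*Then $L$ divides $M$ and there is a frame of type $(Q,L,n,K)$.*

*Proof.* Let $W'_i$ be the space of the words $(Qz^{\uparrow L})[i]_{n-1}$, for all sequences $z$. It is both the set of prefixes of $W_i$ and the set of suffixes of $W_{i-1}$. Identify the vertices $(k,i,u)$ and $(k,i,u')$ whenever $u+u'\in W'_i$. The graph remains Eulerian.

By (a), the arcs fall into $M$ classes $\{k\}\times(w+W_{\varphi(k,w)})$, each now consisting of $2^m$ parallel arcs. Replacing each class by one arc divides all degrees by $2^m$, and the graph is still Eulerian.

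By (c), we can start an Eulerian circuit with a class on which $k=0$ and $\varphi=0$. Both quantities increase by $1$ at each step. So $L$ divides $M$, and the $i$th class is $\{i\bmod K\}\times A_i$ for some coset $A_i$ of $W_i$, with $A_M=A_0$. The set of suffixes of $A_i$ and the set of prefixes of $A_{i+1}$ are the same coset of $W'_{i+1}$. We can therefore choose $U_0,\ldots,U_{M+n-1}$ successively so that $U[i]_n\in A_i$ for $0\leq i\leq M$.

It remains to make this word periodic. Write $U[0]_n+U[M]_n=\lambda_0(\zeta)$. Choose a sequence $z$ with $z[0]_m+z[M/L]_m=\zeta$, which is a triangular linear system. Adding $Qz^{\uparrow L}$ to $U$ preserves the conditions $U[i]_n\in A_i$ and gives $U[0]_n=U[M]_n$. The resulting word extends to an $M$-periodic sequence, which is a frame. $\square$

## 3. Perfect necklaces of prescribed complexity

When $K\geq2$, the parity of a position is known in advance, and frames with $L=2$ always exist. In this section, we use them to prove the following result.

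**Theorem 3.1.** *If $n\geq5$ and $K\geq4$, then $S(n,K)$ contains $\{n\}\cup[n+2,\ 3K2^{n-3}]$.*

The proof repeatedly applies a lemma that halves the excess.

**Lemma 3.2.** *Let $K\geq2$, $1\leq m\leq n$ and $\ell\geq1$. Set*
$$\ell'=\lceil\ell/2\rceil,\qquad v=2\ell'-\ell,\qquad d=2m-n-v,\qquad K'=K2^{n-m-1}.$$
*If $d=0$ or $d\geq2$, and if $\ell'\in S(m,K')$, then $\ell\in S(n,K)$.*

*Proof.* Let $h=1$ if $d=0$, and let $h$ be irreducible of degree $d$ otherwise. Then $h(0)=h(1)=1$. The polynomial $Q=\partial^vh$ is squarefree of degree $2m-n\leq n$. For $L=2$ we have $Q^*=Q$, so $Q$ is $(n,2)$-admissible.

Let $\varphi(k,w)=k\bmod2$. Conditions (a) and (c) of Proposition 2.4 are clear. The vertices of $\Gamma_\varphi$ correspond to the pairs $(k,u)\in\mathbb Z/K\mathbb Z\times\mathbb F_2^{n-1}$, and all in-degrees and out-degrees equal $2$. There is a walk from $(k,u)$ to $(k',u')$ of any length at least $n-1$ that is congruent to $k'-k$ modulo $K$. So (b) holds. We obtain a frame with $M/2=K'$, and Theorem 2.3 applies. $\square$

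*Proof of Theorem 3.1.* We keep the notation of Lemma 3.2 and specify $m$ in each case.

**Step 1: $n\in S(n,K)$ for all $n\geq1$ and $K\geq2$.** For $n=1$, take the period consisting of $K$ zeros followed by $K$ ones. For $n\geq2$, take $m=\ell'=\lceil n/2\rceil<n$. Then $d=0$ and $K'\geq K$, and we conclude by induction on $n$.

**Step 2: $S(2,K)$ contains the powers of $2$ in $[2,K]$.** Step 1 gives $\ell=2$. For $\ell\geq4$, take $m=2$, so that $d=2$ and $K'=K/2$, and use induction on $K$.

**Step 3: for $K\geq1$, the set $S(3,K)$ contains every $\ell\in[3,3K]$ that is not a power of $2$.** For $K=1$, use $00010111$. Let $K\geq2$, so that $2\leq\ell'\leq3K/2$.

- If $\ell'$ is not a power of $2$, take $m=3$. Then $d=3-v$ and $K'=K/2$, and we use induction on $K$.
- If $\ell'$ is a power of $2$, then $v=1$ and $\ell'\leq K$. Take $m=2$, so that $d=0$ and $K'=K$, and use Step 2.

**Step 4: for $K\geq2$, the set $S(4,K)$ contains every even $\ell\in[4,6K]$.** Here $v=0$ and $2\leq\ell'\leq3K$. If $\ell'$ is a power of $2$, take $m=2$, so that $d=0$ and $K'=2K$, and use Step 2. Otherwise take $m=3$, so that $d=2$ and $K'=K$, and use Step 3.

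**Step 5: the case $n=5$.** Let $K\geq2$ and $\ell\in[5,12K]$, so that $\ell'\leq6K$.

- If $\ell\equiv0$ or $3\pmod4$, then $\ell'\geq4$ is even. Take $m=4$, so that $d=3-v$ and $K'=K$, and use Step 4.
- If $\ell\equiv1\pmod4$, then $\ell'\geq3$ is odd. Take $m=3$, so that $d=0$ and $K'=2K$, and use Step 3.
- If $\ell\equiv2\pmod4$, $\ell\geq10$ and $K\geq4$, then $\ell'\geq5$ is odd. Take $m=5$, so that $d=5$ and $K'=K/2$, and use the two previous cases.

**Step 6: the case $n\geq6$, $K\geq4$.** Step 1 gives $\ell=n$. If $n+2\leq\ell\leq2n$, take $m=\ell'\leq n$. Then $d=\ell-n\geq2$ and $K'\geq2$, and Step 1 applies. If $2n+1\leq\ell\leq3K2^{n-3}$, take $m=n-1$. Then $d=n-2-v\geq3$, $K'=K$ and $m+2\leq\ell'\leq3K2^{m-3}$, and we conclude by induction on $n$. $\square$

## 4. Frames for de Bruijn sequences

When $K=1$, the residue of a position modulo $L$ must be read from the window itself. In this section, we show that this is possible with $L=8$.

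**Theorem 4.1.** *If $Q$ is $(n,8)$-admissible and $\deg Q^*<n$, then there is a frame of type $(Q,8,n,1)$.*

All these frames are derived from one configuration of span $8$. Let $e_b$ be the indicator sequence of $b+8\mathbb Z$. Let $y^\circ$ be the sequence defined by
$$y^\circ[0]_8=00100111,\qquad y^\circ_{i+8}=y^\circ_i+1.$$
Set
$$X_0=y^\circ+\{0,e_0\}+\{0,e_1,\ldots,e_7\},\qquad X=X_0\cup(X_0+\mathbf 1).$$
The set $X$ has $32$ elements, each satisfying $E^8y=y+\mathbf 1$. It is stable under $E^8$ and under the addition of $e_0$.

**Lemma 4.2.** *The map $(y,i)\mapsto y[i]_8$ is a bijection from $X\times[0,7]$ onto $\mathbb F_2^8$.*

*Proof.* For $y\in X_0$, the sequence $\partial y$ is $8$-periodic. The table gives $(\partial y)[0]_8$ and its least cyclic rotation.

| $y_1\cdots y_7$ | $y_0=0$ | least rotation | $y_0=1$ | least rotation |
|---|---|---|---|---|
| 0100111 | 01101000 | 00001101 | 11101001 | 00111101 |
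| 1100111 | 10101000 | 00010101 | 00101001 | 00100101 |
| 0000111 | 00001000 | 00000001 | 10001001 | 00010011 |
| 0110111 | 01011000 | 00001011 | 11011001 | 00111011 |
| 0101111 | 01110000 | 00000111 | 11110001 | 00011111 |
| 0100011 | 01100100 | 00011001 | 11100101 | 00101111 |
| 0100101 | 01101110 | 00110111 | 11101111 | 01111111 |
| 0100110 | 01101011 | 01011011 | 11101010 | 01010111 |

The sixteen least rotations are distinct. Each has odd weight, and so has eight distinct rotations.

Suppose that $y[i]_8=y'[i']_8$. Then $E^iy=E^{i'}y'$, and hence $E^i\partial y=E^{i'}\partial y'$. The table forces $y'\in\{y,y+\mathbf 1\}$, then $i=i'$, and finally $y=y'$. So the map is injective, and both sets have $256$ elements. $\square$

*Proof of Theorem 4.1.* Since $\deg Q^*\equiv n\pmod8$, we have $\deg Q^*\leq n-8$. Set
$$g=Q^*\partial^{\,n-8-\deg Q^*},\qquad\mathcal X=\{x\mid gx\in X\}.$$
Then $\deg g=n-8$, $g(0)=1$, and $gQ$ is a polynomial in $E^8$.

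For $w\in\mathbb F_2^n$, Lemma 4.2 gives a unique pair $(y,i)\in X\times[0,7]$ with $gw=y[i]_8$. We put $\varphi(w)=i\bmod8$, omitting the variable $k$ since $K=1$. There is exactly one sequence $x$ with $gx=y$ and $x[i]_n=w$. Thus $(x,i)\mapsto x[i]_n$ is a bijection from $\mathcal X\times[0,7]$ onto $\mathbb F_2^n$. As $E^8\mathcal X=\mathcal X$, we have $\varphi(x[i]_n)=i\bmod8$ for all $x\in\mathcal X$ and all $i\in\mathbb Z$.

We check the hypotheses of Proposition 2.4, of which (c) is clear.

*Condition (a).* The sequence $gQz^{\uparrow8}$ vanishes outside $8\mathbb Z$. So if $gw=y[i]_8$ and $w'\in W_i$, then $g(w+w')$ equals $y[i]_8$ or $(y+e_0)[i]_8$. In both cases $\varphi(w+w')=\varphi(w)$.

*Degrees.* The rule $x[i]_n\mapsto x[i+1]_n$, for $x\in\mathcal X$, defines a permutation of the arcs of $\Gamma_\varphi$. The head of each arc is the tail of its image. Hence in-degrees equal out-degrees.

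*Connectedness.* The windows of each $x\in\mathcal X$ form a walk in $\Gamma_\varphi$, and these walks cover all the arcs. Write $x\sim x'$ if the two walks lie in the same component. Clearly $x\sim E^8x$.

For $i\in\mathbb Z$, let $f_i$ be the solution of $gf_i=e_i$ that vanishes on $[i+1,i+n-8]$. The equations at positions $i+1,\ldots,i+8$ show that $f_i$ vanishes on $[i+1,i+n-1]$ and equals $1$ at position $i+n$. Consequently,
$$x\in\mathcal X\ \text{ and }\ gx+e_i\in X\quad\Longrightarrow\quad x\sim x+f_i,\tag{1}$$
because both walks pass through the vertex $(i+1\bmod8,\ x[i+1]_{n-1})$.

By the definition of $X$, at most one shift by $E^8$ and two uses of (1) connect any element of $\mathcal X$ to a solution of $gx=y^\circ$. Let $x$ be such a solution. Since $y^\circ+e_i\in X$ for every $i$, and $e_{i+8}=e_i$, two uses of (1) give
$$x\sim x+f_i\sim x+p_i,\qquad\text{where }p_i=f_i+f_{i+8}\in\ker g.$$
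For $0\leq i\leq n-9$, the sequence $p_i$ vanishes on $[n,n+i-1]$ and equals $1$ at position $n+i$. These $n-8$ sequences are therefore independent, and they form a basis of $\ker g$. So all the solutions of $gx=y^\circ$ are equivalent, and $\Gamma_\varphi$ is connected.

This proves (b), and Proposition 2.4 provides the frame. $\square$

## 5. The case of small defects

Let $J_n$ be the set of defects $2^n-c(x)$ of the de Bruijn sequences of span $n$. The frames of Section 4 do not reach very small defects, which we now treat separately.

**Proposition 5.1.** *The set $J_{43}$ contains $[1,2^{15}-1]$.*

We need two lemmas. The first uses Lempel's construction [12], and its first assertion is known (see [3, 6]).

**Lemma 5.2.** *If $n\geq3$ and $j\in J_n$, then $j\in J_{n+1}$ and $j+1\in J_{n+2}$.*

*Proof.* Let $s$ be a de Bruijn sequence of span $n$ and defect $j$, and set $N=2^n$. A period of $s$ has even weight, so there is an $N$-periodic $t$ with $\partial t=s$. Taken together, the periods of $t$ and $t+\mathbf 1$ contain each window of length $n+1$ exactly once.

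Suppose that $t'=E^at+\mathbf 1$ satisfies $t'[0]_n=t[0]_n$. Then the sequence $x$ with period $t_0\cdots t_{N-1}t'_0\cdots t'_{N-1}$ has these same windows, so it is a de Bruijn sequence of span $n+1$. By Proposition 2.1, $c(x)=N+c(t+t')$.

For $a=1$, we have $t+t'=s+\mathbf 1$. The condition holds once $s$ is shifted so that $s[0]_n=1\cdots1$. Then $c(x)=N+c(s)$, and $x$ has defect $j$. Moreover, $t_0\cdots t_n$ alternates and $x_{-1}=t_0+1$. So $x$ contains an alternating word whose length exceeds its span by one.

For $a=2$, we have $t+t'=\partial s+\mathbf 1$. The condition holds, after a shift, if $s$ contains an alternating word of length $n+1$. Then $c(x)=N+c(s)-1$, and $x$ has defect $j+1$.

Applying the construction with $a=1$ and then with $a=2$ proves the second assertion. $\square$

**Lemma 5.3.** *If $m\geq4$ and $j\in J_m$, then $J_{m+3}$ contains $8j$, $8j+3$, $8j+4$ and $8j+7$.*

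*Proof.* Let $v,\varepsilon\in\{0,1\}$. Lemma 3.2, with both spans equal to $m$ and $K=2$, gives an $(m,2)$-perfect sequence $z$ of excess $2(2^{m-1}-j)-v$. Its defect is $2j+v$.

Set $n=m+3$ and $g=\partial^\varepsilon h$, where $h$ is irreducible of degree $m-1-\varepsilon\geq2$. The polynomial $Q=g^3$ is $(n,4)$-admissible, with $Q^*=g$ and $n+\deg Q=4m$.

Let $u$ have period $10010110$. This word has even weight and $h$ is invertible modulo $\partial^8$. So there is an $8$-periodic $U$ with $gU=u$. The sequence $gQz'^{\uparrow4}$ vanishes outside $4\mathbb Z$ for every $z'$. Hence, for $i=0,\ldots,7$ and $w\in U[i]_n+W_i$, the word $gw$ has the respective form
$$\diamond001,\quad001\diamond,\quad01{\diamond}1,\quad1{\diamond}11,\quad\diamond110,\quad110\diamond,\quad10{\diamond}0,\quad0{\diamond}00,$$
where $\diamond$ stands for either letter. No word has two of these forms. (They are the windows of the universal partial cycle found in [5].) Thus $U$ is a frame of type $(Q,4,n,1)$ with $M=8$. By Theorem 2.3, $U+Qz^{\uparrow4}$ is a de Bruijn sequence of defect $4(2j+v)+3\varepsilon$. $\square$

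*Proof of Proposition 5.1.* Since $1\in J_3$, Lemma 5.2 gives $[1,7]\subset J_{15}$. If $m\geq4$ and $j\in J_m$, then Lemmas 5.3 and 5.2 give $[8j,8j+7]\subset J_{m+7}$. By induction, $[1,8^{k+1}-1]\subset J_{15+7k}$ for all $k\geq0$. It remains to take $k=4$. $\square$

## 6. The linear complexities in span at least 43

We now combine the necklaces of Section 3 with the frames of Section 4. In this section, $L=8$.

**Proposition 6.1.** *Let $\ell\leq3\cdot2^{n-3}$ and let $e\in[0,7]$ be the residue of $\ell$ modulo $8$. Let $h$ be a polynomial with $h(0)=h(1)=1$ whose irreducible factors have multiplicity less than $8$. Suppose that*

- (i) *$\ell-n-\deg h$ is a non-negative multiple of $8$ other than $8$,*
- (ii) *$e+\deg h^*<n$,*
- (iii) *$n+\deg h>32$.*

*Then there is a de Bruijn sequence of span $n$ and complexity $2^{n-1}+\ell$.*

*Proof.* Let $v\in[0,7]$ satisfy $v\equiv-\ell\pmod8$ and set $Q=\partial^vh$, so that $Q^*=\partial^eh^*$. By (i) and (ii), $Q$ is $(n,8)$-admissible and $\deg Q^*\leq n-8$. Theorem 4.1 gives a frame of type $(Q,8,n,1)$.

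Let $m=(n+\deg Q)/8$ and $K=2^{n-m-3}$. We have $m\geq5$ by (iii). Since $\deg Q\leq7\deg Q^*\leq7(n-8)$, we also have $m\leq n-7$, and so $K\geq16$. The integer
$$\ell'=\left\lceil\frac\ell8\right\rceil=\frac{\ell+v}8=m+\frac{\ell-n-\deg h}{8}$$
equals $m$ or is at least $m+2$. It is at most $3\cdot2^{n-6}=3K2^{m-3}$. By Theorem 3.1, there is an $(m,K)$-perfect sequence of excess $\ell'$. Theorem 2.3 turns it into a de Bruijn sequence of span $n$ and excess $8\ell'-v=\ell$. $\square$

*Proof of Theorem 1.3.* Let $n\geq43$. By Theorem 1.1, it suffices to realize every excess $\ell\in\{n\}\cup[n+2,2^{n-1}-1]$.

*Case 1: $\ell\leq3\cdot2^{n-3}$.* Set $r=\ell-n$, so that $r\geq0$ and $r\neq1$. If $r\leq25$, let $d=r$. Otherwise, let $d\in[2,9]$ be congruent to $r$ modulo $8$, so that $r-d>16$. In both cases, $d=2a+3b$ for some $a,b\in[0,7]$. Take
$$h=(1+E+E^2)^a(1+E+E^3)^b.$$
Conditions (i) and (iii) hold. So does (ii), because $e+\deg h^*\leq7+14+21=42<n$. Proposition 6.1 gives the required sequence.

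*Case 2: $\ell>3\cdot2^{n-3}$.* We must show that $j=2^{n-1}-\ell\in[1,2^{n-3}-1]$ belongs to $J_n$. By Lemma 5.2, it is enough to find $\nu\in[3,n]$ with $j\in J_\nu$. If $j<2^{15}$, Proposition 5.1 allows us to take $\nu=43$.

Otherwise, define $\nu$ by $2^{\nu-3}\leq j<2^{\nu-2}$, so that $18\leq\nu<n$. The excess $\ell_0=2^{\nu-1}-j$ satisfies
$$2^{\nu-2}<\ell_0\leq3\cdot2^{\nu-3}.$$
Let $e$ be its residue modulo $8$. Choose $q$ irreducible of degree $\nu-8-e\geq3$, and take $h=q^7$, so that $h^*=q$. We apply Proposition 6.1 to $\nu$ and $\ell_0$.

Condition (ii) holds because $e+\deg q=\nu-8$. Condition (iii) holds because $\nu+\deg h\geq39$. Finally,
$$\ell_0-\nu-\deg h=(\ell_0-e)-8(\nu-7-e)$$
is a multiple of $8$ greater than $2^{\nu-2}-8\nu>8$, which gives (i). Hence $j\in J_\nu$. $\square$

## 7. Conclusions and open problems

### 7.1. The remaining spans

By Theorem 1.3 and the enumeration in [3], Conjecture 1.2 can fail only for $7\leq n\leq42$. The constructions above realize many complexities in these spans, but not all. For instance, the excess $n+5$ requires a polynomial $h$ of degree $5$ without linear factor. Then $\deg h^*=35$, and condition (ii) of Proposition 6.1 fails for $n=42$.

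**Problem 7.1.** *Does Conjecture 1.2 hold for $7\leq n\leq42$?*

### 7.2. Universal partial cycles

A binary *universal partial cycle* of span $n$ is a cyclic word on $\{0,1,\diamond\}$ in which every word of $\mathbb F_2^n$ is matched by exactly one window, the wildcard $\diamond$ matching both letters. Examples containing wildcards were found in span $4$ in [5] and in span $8$ in [9]. Theorem 4.1 gives infinitely many spans.

**Proposition 7.2.** *For every $d\geq1$, there is a binary universal partial cycle of span $8d$ with exactly $d$ wildcards in each window.*

*Proof.* Take $Q=1$ and $n=8d$ in Theorem 4.1. The space $W_i$ consists of the windows at position $i$ of the sequences supported on $8\mathbb Z$. Replacing the terms of the frame whose indices lie in $8\mathbb Z$ by $\diamond$ gives the required cycle. $\square$

### 7.3. Odd characteristic

S.R. Blackburn, T. Etzion and K.G. Paterson [2] studied the complexity of de Bruijn sequences over arbitrary finite fields. P.A. Hines [11] determined its minimum over the fields that are not prime. Frames can be defined over $\mathbb F_p$, with $L$ a power of $p$, but Lemma 4.2 is specific to $p=2$.

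**Problem 7.3.** *Let $p$ be an odd prime. For large $n$, which integers are linear complexities of de Bruijn sequences of span $n$ over $\mathbb F_p$?*
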